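\documentclass[letterpaper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}

\title[Spectral estimates under a Ricci lower bound]{Spectral estimates from thick sets under a Ricci curvature lower bound: a proof on surfaces and counterexamples in higher dimension}
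\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deleporte and Rouveyrol proved that, on a manifold with Ricci curvature bounded from below, only thick sets can satisfy a spectral estimate for the Laplacian. The converse is known when the sectional curvature is bounded on both sides. We show that, under the Ricci lower bound alone, the converse is true in dimension two and false in every higher dimension. On surfaces we obtain the optimal constant $(C/\delta)^{C(1+R\Lambda)}$, with no upper bound on the curvature and no lower bound on the injectivity radius. The proof rests on a Carleman estimate which holds across the cut locus. The counterexamples can be taken Ricci-flat from dimension four on. From dimension eleven on, we also construct thick sets from which the heat equation is not null-controllable in any time.
\end{abstract}

\maketitle
\tableofcontents

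\section{Introduction and main results}

\subsection{Main results}

\subsubsection{Notation and main results}

Let $(M,g)$ be a smooth, connected, complete Riemannian manifold without boundary, of dimension $n\geq2$. Let $\Delta\leq 0$ be its self-adjoint Laplace--Beltrami operator, and let $\Pi_\Lambda$ be the spectral projector of $\sqrt{-\Delta}$ on $[0,\Lambda]$. For a Borel set $\omega\subset M$, we write $C_\omega(\Lambda)\in[0,+\infty]$ for the best constant in
\[
\|\Pi_\Lambda u\|_{L^2(M)}\leq C_\omega(\Lambda)\|\Pi_\Lambda u\|_{L^2(\omega)},\qquad u\in L^2(M).
\]
The set $\omega$ satisfies a \emph{spectral estimate} if, for some $C>0$,
\begin{equation}\label{spec}\tag{Spec}
\forall \Lambda>0,\qquad C_\omega(\Lambda)\leq Ce^{C\Lambda}.
\end{equation}
This implies, for every $T>0$, the observability inequality
\begin{equation}\label{obs}\tag{Obs}
\forall u\in L^2(M),\qquad \|e^{T\Delta}u\|^2_{L^2(M)}\leq C_T\int_0^T\|e^{t\Delta}u\|_{L^2(\omega)}^2\,dt,
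\end{equation}
which is equivalent to null-controllability of the heat equation from $\omega$ in time $T$ \cite{LR,Mil10}.

\begin{definition}
Let $R>0$ and $\delta\in(0,1]$. The set $\omega$ is \emph{$(R,\delta)$-thick} if
\begin{equation}\label{thick}\tag{Thick}
\forall x\in M,\qquad \vol(\omega\cap B_x(R))\geq\delta\vol(B_x(R)).
\end{equation}
It is \emph{thick} if this holds for some $R$ and $\delta$.
\end{definition}

Deleporte and Rouveyrol \cite[Theorems 1 and 2]{DR} showed that \eqref{thick} implies \eqref{spec} on surfaces with hyperbolic ends, and that \eqref{spec} implies \eqref{thick} whenever the Ricci curvature is bounded from below. With Lagac\'e, they then extended the first implication to manifolds with bounded sectional curvature, and asked for the largest class of manifolds on which the two properties are equivalent \cite{DLR}. The natural candidate is the class in which necessity is known, that of manifolds with Ricci curvature bounded from below. We decide, in each dimension, whether the equivalence holds in this class.

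Our first result is that it does on surfaces.

\begin{theorem}\label{th:surf}
Let $M$ be a complete surface with Gauss curvature $K\geq-\kappa$, where $\kappa\geq0$. If $\omega$ is $(R,\delta)$-thick, then for all $\Lambda>0$ and $u\in L^2(M)$,
\begin{equation}\label{eq:main}
\|\Pi_\Lambda u\|_{L^2(M)}\leq\Big(\frac C\delta\Big)^{C(1+R\Lambda)}\|\Pi_\Lambda u\|_{L^2(\omega)},
\end{equation}
where $C$ depends only on $\kappa R^2$.
\end{theorem}

Theorem \ref{th:surf} is proved in Section \ref{sec:surf}. Our second result, proved in Section \ref{sec:counter}, is that the equivalence fails in all other dimensions.

\begin{theorem}\label{th:counter}
In each of the following cases, there are a complete $n$-dimensional manifold $M$ with Ricci curvature bounded from below, a thick open set $\omega\subset M$, a constant $c>0$ and a sequence of frequencies $\Lambda\to+\infty$ with the stated properties.
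\begin{enumerate}
\item[(i)] $n=3$, and $\log C_\omega(\Lambda)\geq c\Lambda\sqrt{\log\Lambda}$.
\item[(ii)] $n\geq4$, $M$ is Ricci-flat, and $\log C_\omega(\Lambda)\geq c\Lambda\sqrt{\log\Lambda}$.
\item[(iii)] $n\geq5$, and $\log C_\omega(\Lambda)\geq c\Lambda^{(1+\sqrt{n-1})/2}$. If moreover $n\geq11$, then \eqref{obs} fails for every $T>0$.
\end{enumerate}
\end{theorem}

In dimension three, the Ricci tensor determines the curvature tensor, so \cite{DLR} covers three-manifolds with bounded Ricci curvature. Together with \cite[Theorem 2]{DR}, this gives the following statement.

\begin{corollary}
Let $n\geq 2$. Thickness is equivalent to \eqref{spec} on all complete $n$-manifolds with Ricci curvature bounded from below if and only if $n=2$. It is equivalent to \eqref{spec} on all complete $n$-manifolds with bounded Ricci curvature if and only if $n\leq3$.
\end{corollary}

\noindent\textbf{Remarks.}
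\begin{enumerate}
\item If $K\geq0$, the constant $C$ in \eqref{eq:main} is universal. Thus Kovrizhkin's form of the Logvinenko--Sereda theorem \cite{Kov} holds on all nonnegatively curved surfaces, for instance on the boundaries of all smooth convex bodies in $\R^3$. The dependence on $\delta$ and $\Lambda$ is optimal: on $(\R/2\pi\Z)^2$, take $u=\sin^lx_1$, $\Lambda=l$, $R=2\pi$ and $\omega=\{|x_1|<\pi\delta\}$.
\item The proof of \cite[Theorem 2]{DR} only uses \eqref{obs}. Hence, on a complete surface with curvature bounded from below, the heat equation is null-controllable from $\omega$ in every time if and only if $\omega$ is thick.
\item Three questions are not settled here. We do not know whether a lower bound on the \emph{sectional} curvature suffices when $n\geq3$; our Carleman estimate is two-dimensional. Under a Ricci lower bound, we do not know whether thickness implies \eqref{obs} when $3\leq n\leq 10$, nor whether it implies $C_\omega(\Lambda)<\infty$ for all $\Lambda$ when $n\geq3$.
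\end{enumerate}

\subsubsection{Surfaces with curvature bounded from below}\label{sec:dist}

These surfaces may collapse, and their curvature may concentrate, as it does near the tip of a smoothed cone. The second phenomenon rules out uniformly Lipschitz coordinates, even on local covers. We therefore work directly with the distance $d$ to a point $p$.

Suppose that $K\geq-k$ with $k>0$. The function $d$ is locally semiconcave on $M\setminus\{p\}$, and it is smooth outside $p$ and the cut locus, a closed set of measure zero \cite{MM}. So $\nu=\nabla d$ has locally bounded variation on $M\setminus\{p\}$, and the singular part of $\nabla\nu=\nabla^2d$ is nonpositive. The comparison theorems then give, in the sense of measures on $M\setminus\{p\}$,
\begin{equation}\label{eq:comp}
\nabla^2d\leq\Big(\frac1d+\frac{kd}3\Big)g,\qquad \Delta d\leq\frac1d+\frac{kd}3 .
\end{equation}
We have no pointwise bound in the other direction.

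\subsection{Context}

\subsubsection{Spectral estimates on manifolds}

In Euclidean space, the role of thick sets was discovered by Logvinenko and Sereda \cite{LS}, and the sharp constant is due to Kovrizhkin \cite{Kov}. Thickness also characterizes null-controllability of the heat equation there \cite{EV,WWZZ}. On compact manifolds, spectral estimates from open sets go back to \cite{LR,JL}. Burq and Moyano \cite{BM1,BM2} treated measurable sets, on compact manifolds and for uniformly elliptic Lipschitz metrics on $\R^n$.

The setting of a Ricci lower bound was considered by Miller \cite{Mil05}, who assumed an interpolation inequality, and by Rose and Tautenhahn \cite{RT}, who obtained estimates at low frequency from equidistributed families of balls. Estimates at all frequencies were proved on the hyperbolic plane \cite{Rou}, on surfaces with hyperbolic ends \cite{DR}, and under two-sided sectional curvature bounds \cite{DLR}. To our knowledge, the last result was the most general one available. It has uniform constants and allows collapse, but needs the upper curvature bound to build harmonic coordinates on local covers. Theorem \ref{th:surf} removes this bound in dimension two and makes the dependence on $\delta$ explicit.

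The mechanism behind Theorem \ref{th:counter} is known for degenerate operators. Eigenfunctions of Grushin operators decay faster than $e^{-C\Lambda}$ away from the singular set \cite{LL}, which can prevent null-controllability \cite{BCG}. Grushin half-planes are limits of manifolds with nonnegative Ricci curvature, by Pan and Wei \cite{PW} and Dai, Honda, Pan and Wei \cite{DHPW}. Our proof of (iii) combines these two observations, using the warping functions of \cite{Wei,PW}. For (i) we use a logarithmic variant; logarithmic warping functions in dimension three also appear, for another purpose, in \cite{Scal}. For (ii) we use Gibbons--Hawking metrics with infinitely many centres \cite{AKL}. We arrange the centres so that the potential grows logarithmically, as it does in the Ooguri--Vafa metric \cite{GW}.

\subsubsection{About propagation of smallness}

The results of \cite{BM1,BM2,Rou,DR,DLR} rely on the theorem of Logunov and Malinnikova \cite{LM}. That theorem, like its recent refinement \cite{TWZ}, requires Lipschitz coefficients. For synthetic Ricci lower bounds, Deng and Zhao proved qualitative weak unique continuation on $\mathrm{RCD}(K,2)$ spaces, and disproved strong unique continuation on $\mathrm{RCD}(K,N)$ spaces with $N\geq4$ \cite{DZ1,DZ2}.

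We prove from scratch the quantitative estimate that we need, but several ideas are borrowed. The induction on a doubling index over subcubes comes from \cite{LM}, and the splitting into good and bad balls from \cite{Kov}. Lemma \ref{lem:id} is a form of the classical weighted identity for $\bar\partial$, used on surfaces by Donnelly and Fefferman \cite{DF}. Passing between elliptic and wave equations through complex time is also classical \cite{Rob}.

\subsection{Strategy of proof}

The usual proof of a Carleman estimate differentiates the Laplacian of the weight, which for us is only a measure. In dimension two, we show that the terms carried by this measure can be given the right sign. This yields a Carleman estimate for $\Delta-z$, with $z$ complex (Section \ref{sec:carleman}).

Since this estimate is two-dimensional, we do not apply it to a harmonic extension on $\R\times M$. We work instead with the sequence of iterates $\Delta^ju$. A localized Fourier transform in the index $j$ turns the shift $j\mapsto j+1$ into the parameter $z$. The outcome is a bound on the decay of $u$ near a point, valid at all scales (Section \ref{sec:local}). A stopping time argument converts it into the integrability of a negative power of $|u|$ (Section \ref{sec:meas}). Summing over balls gives Theorem \ref{th:surf} (Section \ref{sec:global}).

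For Theorem \ref{th:counter}, we build regions of bounded diameter containing a circle which is much longer than the neighbouring parallel circles. A mode with $q$ oscillations along this circle has frequency $\Lambda\ll q$, yet has size $e^{-cq}$ at unit distance. The set $\omega$ is the complement of a sequence of such regions. The Appendix lists the standard results that we use.

\subsection*{Notation}

Balls $B_x(r)$ are closed, $|E|$ is the volume of $E$, and integrals are taken against $d\vol$ unless another measure is displayed. Functions are complex-valued. The letters $c,C$ denote positive constants which may change from line to line. In Section \ref{sec:surf} they are absolute, unless an index shows otherwise.

\section{Thickness of $\omega$ implies the spectral estimate on surfaces}\label{sec:surf}

Until Section \ref{sec:global}, $M$ is a complete surface with $K\geq-1$. This assumption is preserved when a ball of radius $r\leq1$ is rescaled to radius $1$.

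\subsection{A Carleman estimate across the cut locus}\label{sec:carleman}

We write $A^\circ$ for the trace-free part of a symmetric tensor $A$.

\begin{lemma}\label{lem:id}
Let $\Psi$ be a real, locally Lipschitz function on an open set $O\subset M$, such that $\Delta\Psi$ is a Radon measure. Let $W=e^{2\Psi}$, $f\in C_c^\infty(O)$ and
\[
\cQ_0=|\Delta f|^2-2\big|(\nabla^2f+d\Psi\otimes df+df\otimes d\Psi)^\circ\big|^2 .
\]
Then
\begin{equation}\label{eq:id}
\int W\cQ_0=2\int W|\nabla f|^2\,d(\Delta\Psi+K\vol).
\end{equation}
If $\Delta\Psi\geq0$, then also
\begin{equation}\label{eq:hardy}
\int W|\nabla\Psi|^2|f|^2\leq\int W|\nabla f|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We may take $f$ real. In dimension two, expanding the square gives
\[
\cQ_0=2\big((\Delta f)^2-|\nabla^2f|^2\big)-8\nabla^2f(\nabla\Psi,\nabla f)+4\Delta f\,\nabla\Psi\cdot\nabla f-4|\nabla\Psi|^2|\nabla f|^2 .
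\]
Bochner's formula reads $(\Delta f)^2-|\nabla^2f|^2=K|\nabla f|^2+\Div(\Delta f\,\nabla f-\nabla_{\nabla f}\nabla f)$. Integrating by parts once, we find
\[
\int W\cQ_0=2\int WK|\nabla f|^2-2\int\nabla\Psi\cdot\nabla\big(W|\nabla f|^2\big),
\]
which is \eqref{eq:id}. Inequality \eqref{eq:hardy} follows from
\[
0\leq\int W|\nabla f+f\nabla\Psi|^2=\int W\big(|\nabla f|^2-|\nabla\Psi|^2f^2\big)-\int Wf^2\,d(\Delta\Psi).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:carleman}
There are absolute constants $c_0,C>0$ with the following property. Let $p\in M$, $d=d(p,\cdot)$, $0<r\leq\frac12$, and let $I\subset(r/2,2r)$ be an open interval. Let $\Psi=\psi(\log(1/d))$, where $\psi$ is smooth and satisfies, on $-\log I$,
\[
T\leq\psi'\leq2T,\qquad G\leq\psi''\leq2G,
\]
for some constants $T\geq1$ and $G\geq40r^2T$. If $z\in\mathbb C$ and $r^2|z|\leq c_0T\min(T,G)$, then for all $f\in C_c^\infty(\{d\in I\})$,
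\[
G\int e^{2\Psi}\big(r^2|\nabla f|^2+T^2|f|^2\big)\leq Cr^4\int e^{2\Psi}|(\Delta-z)f|^2 .
\]
\end{proposition}

\begin{proof}
Divide distances by $r$ and put $k=r^2$. Then $K\geq-k$, $I\subset(\frac12,2)$ and $G\geq40kT$, and the factors $r$ disappear from the conclusion and from the assumption on $z$. Set
\[
P=\Delta-z,\qquad W=e^{2\Psi},\qquad \eta=|z|/T^2,\qquad \Theta=\max(1,T/G),
\]
so that $\eta\leq\eta\Theta\leq c_0$.

\smallskip
\emph{Step 1: the positive term.} By \eqref{eq:comp}, the measure $\mm=(1/d+k)\vol-\Delta d$ is nonnegative on $\{d\in I\}$. The matrix-valued measure $3g-\nabla^2d$ is nonnegative too, hence controlled by its trace. With $\nu=\nabla d$, this gives
\begin{equation}\label{eq:bv}
|\nabla\nu|\leq C(\mm+\vol).
\end{equation}
We have $\nabla\Psi=-\tau\nu$, where $\tau=\psi'/d\in[T/2,4T]$ and $|\nabla\tau|\leq C(T+G)$. Moreover,
\[
\Delta\Psi=(\psi''/d^2-k\tau)\vol+\tau\mm\geq(k+\tfrac18G)\vol+\tfrac12T\mm .
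\]
Put
\[
X=\int W|\nabla f|^2(G\,d\vol+T\,d\mm),\qquad \mathcal F=\int W|Pf|^2 .
\]
Lemma \ref{lem:id} gives
\begin{equation}\label{eq:step1}
X\leq4\int W\cQ_0,\qquad T^2\int W|f|^2\leq4\int W|\nabla f|^2 .
\end{equation}
It therefore suffices to prove $X\leq C\mathcal F$. We also note that
\begin{equation}\label{eq:theta}
(T+G)\int W\big(|\nabla f|^2+T^2|f|^2\big)\leq C\Theta X .
\end{equation}

\emph{Step 2: notation.} Off the cut locus, complete $e_1=\nu$ into an orthonormal frame $(e_1,e_2)$. Write $f_i=df(e_i)$ and $f_{ij}=\nabla^2f(e_i,e_j)$. On polynomials in $f$, $f_j$ and their conjugates, define formal derivations by $\partial_if=f_i$ and $\partial_if_j=f_{ij}$, treating functions of $\tau$ as constants. Consider a vector field $Y=Y_1e_1+Y_2e_2$ built tensorially from $\tau,\nu,f,\nabla f$, and set
\[
\cD Y=(\partial_1-2\tau)Y_1+\partial_2Y_2 .
\]
Then $\Div(WY)$ is the sum of $W\cD Y$ and of the terms in which the derivative falls on $\nu$ or on $\tau$.

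Let
\[
\beta=\frac{\im z}{2\tau},\qquad\zeta=\tau+i\beta,\qquad\gamma=\zeta^2-z=\tau^2-\beta^2-\re z\in\R,\qquad a=f_1-\zeta f .
\]
We have
\begin{equation}\label{eq:P}
Pf=(\partial_1-\zeta)a+2\zeta a+f_{22}+\gamma f .
\end{equation}
We use repeatedly that $(\partial_1-2\tau)|b|^2=2\re\big(\bar b\,(\partial_1-\zeta)b\big)$ for any expression $b$.

\smallskip
\emph{Step 3: a multiplier identity.} Consider
\[
Z=\re(f_1\nabla\bar f)-\tfrac12|\nabla f|^2\nu-\re(\zeta f\nabla\bar f)+\tfrac12(|\zeta|^2+\gamma)|f|^2\nu .
\]
Its components are $Z_1=\frac12(|a|^2-|f_2|^2+\gamma|f|^2)$ and $Z_2=\re(a\bar f_2)$. By \eqref{eq:P},
\[
\cD Z=\re(\bar aPf)-2\tau|a|^2 .
\]
The field $Z$ is affine in $\nu$. The terms of $\Div Z$ in which the derivative falls on $\nu$ are
\[
\nabla^2d(\nabla f,\nabla\bar f)-\tfrac12|\nabla f|^2\Delta d+\tfrac12(|\zeta|^2+\gamma)|f|^2\Delta d .
\]
Here $|\zeta|^2+\gamma=2\tau^2-\re z$ lies between $T^2/4$ and $CT^2$, if $c_0\leq\frac14$. The terms in which the derivative falls on $\tau$ are bounded by $CT^{-1}(T+G)(|\nabla f|^2+T^2|f|^2)$.

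Multiply the identity $\int\Div(WZ)=0$ by $T$, and substitute $\Delta d=(1/d+k)\vol-\mm$. The terms $|a|^2$ and $|f|^2\mm$ both appear with a negative sign. Using \eqref{eq:bv}, \eqref{eq:theta} and the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq:mult}
T^2\int W|a|^2+T^3\int W|f|^2\,d\mm\leq C(\mathcal F+\Theta X).
\end{equation}

\emph{Step 4: deformation of $\cQ_0$.} In our frame,
\begin{align*}
\cQ_0&=|f_{11}+f_{22}|^2-|f_{11}-f_{22}-2\tau f_1|^2-4|f_{12}-\tau f_2|^2\\
&=4\re\big((f_{11}-\tau f_1)\overline{(f_{22}+\tau f_1)}\big)-4|f_{12}-\tau f_2|^2 .
\end{align*}
Let $\phi=f_1-i\beta f=a+\tau f$, and define
\[
S=(\partial_1-\zeta)\phi,\qquad S'=f_{22}+\frac\gamma\tau\phi,\qquad \cQ_z=4\re(S\overline{S'})-4|f_{12}-\zeta f_2|^2 .
\]
By \eqref{eq:P}, $S+S'=Pf+(\gamma/\tau-\tau-2i\beta)a$. The coefficient of $a$ is $O(\eta T)$, so
\begin{equation}\label{eq:Qz}
\cQ_z\leq|S+S'|^2\leq2|Pf|^2+C\eta^2T^2|a|^2 .
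\end{equation}
Now put $b=i\beta(\zeta f-2f_1)$. Direct computation gives
\begin{gather*}
S=f_{11}-\tau f_1+b,\qquad |f_{12}-\tau f_2|^2-|f_{12}-\zeta f_2|^2=\re(\bar f_2\,\partial_2b),\\
2\re(S\bar\phi)=(\partial_1-2\tau)|\phi|^2,\qquad 2\re\big((f_{11}-\tau f_1)\bar f_1\big)=(\partial_1-2\tau)|f_1|^2 .
\end{gather*}
Hence $\cQ_z-\cQ_0=4\cD Y$, where
\[
Y=\Big(\frac\gamma{2\tau}|\phi|^2-\frac\tau2|f_1|^2\Big)\nu+\re\big(b\,(\nabla\bar f-\bar f_1\nu)\big).
\]
The field $Y$ is quadratic in $(Tf,\nabla f)$ and polynomial in $\nu$. Its coefficients are functions of $\tau$ which are $O(\eta T)$, with $\tau$-derivatives $O(\eta)$. We use $\int\Div(WY)=0$, the chain rule \ref{A:bv} of the Appendix and \eqref{eq:bv}, and then \eqref{eq:theta} and \eqref{eq:mult}. This gives
\[
\Big|\int W\cD Y\Big|\leq C\eta\int W\big(|\nabla f|^2+T^2|f|^2\big)\big(T\,d\mm+(T+G)\,d\vol\big)\leq C\eta(\mathcal F+\Theta X).
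\]
Combining this with \eqref{eq:step1}, \eqref{eq:Qz} and \eqref{eq:mult} yields $X\leq C\mathcal F+C\eta\Theta X$. Since $\eta\Theta\leq c_0$, the last term is absorbed if $c_0$ is small.
\end{proof}

\subsection{Local estimates for propagation of smallness}\label{sec:local}

Fix $u\in C^\infty(M)$. Put $v_j=\Delta^ju/(2j)!$ for $j\geq0$, and $v_j=0$ for $j<0$. Then, for all $j\in\Z$,
\begin{equation}\label{eq:chain}
\Delta v_j=b_jv_{j+1},\qquad b_j=(2j+1)(2j+2).
\end{equation}
We measure $u$ by the two quantities
\[
h(x,r)=\max_{B_x(r)}|u|,\qquad H(x,r)=\sup_{j\geq0}\ r^{2j}\max_{B_x(r)}|v_j| .
\]
Clearly $h\leq H$, and $H(x,r)\leq H(x',r')$ whenever $d(x,x')+r\leq r'$.

If $H(x,r)<\infty$, the series
\begin{equation}\label{eq:F}
F(t,y)=\sum_{j\geq0}t^{2j}v_j(y)
\end{equation}
converges for complex $|t|<r$ and $y\in B_x(r)$, and so do the series obtained by applying powers of $\Delta$. Thus $F$ is smooth in the interior, holomorphic in $t$, and satisfies $\partial_t^2F=\Delta F$. In particular, $(s,y)\mapsto F(t_0+is,y)$ is harmonic on a subset of $\R\times M$ for each $t_0$.

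\begin{lemma}\label{lem:cauchy}
There is an absolute $\alpha\in(0,1)$ such that, if $r\leq1$ and $H(x,r)<\infty$,
\[
r|\nabla u(x)|\leq CH(x,r),\qquad H(x,r/8)\leq Ch(x,r)^\alpha H(x,r)^{1-\alpha}.
\]
\end{lemma}

\begin{proof}
We may assume $r=1$ and $H(x,1)=1$. Then $|F|\leq2$ for $|t|\leq\frac12$, and the gradient bound follows from \ref{A:harm}.

Let $0\leq\chi\leq1$ be smooth, equal to $1$ on $B_x(\frac12)$ and supported in $B_x(1)$. For real $|t|\leq\frac14$, finite speed of propagation gives $F(t,\cdot)=\cos(t\sqrt{-\Delta})(\chi u)$ on $B_x(\frac14)$. Hence the function
\[
\Gamma(t)=|B_x(1)|^{-1/2}\|F(t,\cdot)\|_{L^2(B_x(1/4))}
\]
is at most $h(x,1)$ on $[-\frac14,\frac14]$, and at most $2$ on the disc $|t|\leq\frac12$. As $\log\Gamma$ is subharmonic, the two-constants theorem in the slit disc gives $\Gamma(t)\leq2h(x,1)^\alpha$ for complex $|t|\leq\frac14$. By \ref{A:harm} and volume doubling, $|F(t,y)|\leq Ch(x,1)^\alpha$ for $|t|\leq\frac18$ and $y\in B_x(\frac18)$. Cauchy's inequalities conclude the proof.
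\end{proof}

The next proposition is the main local estimate.

\begin{proposition}\label{prop:order}
Let $0<r\leq1$ and $N\geq1$. If $H(p,r)\leq e^Nh(p,r/16)$, then
\[
h(p,sr)\geq s^{CN}H(p,r)\qquad\text{for all }0<s\leq\tfrac12 .
\]
\end{proposition}

\begin{proof}
We may assume that some point lies at distance $r/16$ from $p$. Otherwise $D=\max d(p,\cdot)<r/16$, and we replace $r$ by $16D$. This leaves $h(p,r/16)$ unchanged and divides $H(p,r)$ by at most $e^N$.

Normalize $r=1$ and $H(p,1)=1$, and write $d=d(p,\cdot)$ and $V=|B_p(1)|$. By Lemma \ref{lem:cauchy}, $|\nabla u|\leq C$ on $B_p(\frac12)$. For $\rho\leq\frac1{16}$, we therefore have $|u|\geq h(p,\rho)/2$ on a ball of radius $c\rho h(p,\rho)$ centred in $B_p(\rho)$. The Bishop--Gromov inequality gives
\begin{equation}\label{eq:L2lower}
\int_{B_p(2\rho)}|u|^2\geq c\rho^2h(p,\rho)^4V .
\end{equation}
We shall also use Caccioppoli's inequality, in the form
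\begin{equation}\label{eq:cacc}
\int_{B_p(\rho)}|\nabla v_j|^2\leq C\int_{B_p(2\rho)}\big(\rho^{-2}|v_j|^2+b_j|v_j||v_{j+1}|\big).
\end{equation}

\emph{Step 1: an estimate on cells.} Let $A\geq1$ be a large absolute constant, to be fixed in Step 2; until then, constants do not depend on $A$. Let $q$ be large in terms of $A$, and let $3\leq\sigma_*\leq q^{1/4}$. On $\{0<d<1\}$, define
\[
\sigma=\log\frac1d,\qquad J=J(\sigma)=qe^{-A/\sigma},\qquad m=\Big(\frac J{\sigma^3}\Big)^{1/2},\qquad\Phi_j=\sigma(J-j).
\]
Let
\[
\Omega=\{(j,x)\in\Z\times M:\ 1\leq\sigma(x)\leq\sigma_*,\ 0\leq j\leq J(\sigma(x))\}.
\]
For a set $E\subset\Z\times\{0<d<1\}$ with slices $E_j$, put
\[
\cE(E)=\sum_j\int_{E_j}e^{2\Phi_j}\big(d^2|\nabla v_j|^2+J^2\sigma^{-2}|v_j|^2\big).
\]
Given $(j_0,x_0)\in\Omega$, write $r_0,\sigma_0,J_0,m_0$ for the values of $d,\sigma,J,m$ at $x_0$, and define the cells
\[
\cC_\lambda=\{j:|j-j_0|\leq\lambda m_0\}\times B_{x_0}(\lambda r_0/m_0).
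\]
Note that $m_0\geq e^{-A/2}q^{1/8}$ is large. On $\cC_3$ we have $|\sigma-\sigma_0|\leq4/m_0$. So the ratios $d/r_0$, $\sigma/\sigma_0$, $J/J_0$ and $m/m_0$ tend to $1$ there, uniformly, as $q\to\infty$. We claim that
\begin{equation}\label{eq:cell}
\cE(\cC_1)\leq CA^{-2}\cE(\cC_3).
\end{equation}

Put $w_j=r_0^{\,j-j_0}v_j$. Since $\Phi_j=\Phi_{j_0}-(j-j_0)\sigma$, we have $e^{\Phi_j}=e^{\Phi_{j_0}+O(1)}r_0^{\,j-j_0}$ on $\cC_3$. Let $\vartheta_j=\vartheta((j-j_0)/m_0)$, where $\vartheta$ is a fixed Lipschitz function, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $\xi\in[0,2\pi]$, set
\[
g_\xi=\sum_j\vartheta_je^{ij\xi}w_j,\qquad z_\xi=r_0^{-1}e^{-i\xi}b_{j_0}.
\]
By \eqref{eq:chain},
\[
(\Delta-z_\xi)g_\xi=r_0^{-1}e^{-i\xi}\sum_j(\vartheta_{j-1}b_{j-1}-\vartheta_jb_{j_0})e^{ij\xi}w_j .
\]
The coefficients in parentheses vanish for $|j-j_0|>3m_0$. They are bounded by $C(J_0^2/m_0+J_0m_0)$, hence by $CJ_0^2/m_0$.

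We apply Proposition \ref{prop:carleman} with $r=r_0$, $I=\{t:|t-r_0|<3r_0/m_0\}$ and $\psi(\sigma)=\sigma(J(\sigma)-j_0)$. We have
\[
\psi'=J-j_0+\frac{AJ}\sigma,\qquad\psi''=\frac{A^2J}{\sigma^3}=A^2m^2 .
\]
In particular $Am_0^2\leq AJ_0/\sigma_0\leq\psi'(\sigma_0)\leq2AJ_0$, while $\psi'$ varies by $O(A^2m_0)$ on $-\log I$. So we can take $T=\frac34\psi'(\sigma_0)$ and $G=\frac34\psi''(\sigma_0)$. The two remaining hypotheses follow from
\[
\frac{r_0^2T}G\leq\frac CA\sigma_0^3e^{-2\sigma_0},\qquad\frac{r_0^2|z_\xi|}{T\min(T,G)}\leq\frac C{A^2}\sigma_0^4e^{-\sigma_0},
\]
provided that $A$ is large.

Take $f=\chi g_\xi$, where $\chi$ is the cutoff given by \ref{A:cut} for the ball $B_{x_0}(r_0/m_0)$, and integrate in $\xi$. By Parseval's identity,
\[
A^2m_0^2\,\cE(\cC_1)\leq C\sum_j\int_{(\cC_3)_j}e^{2\Phi_j}\Big(m_0^2r_0^2|\nabla v_j|^2+\big(m_0^4+r_0^2J_0^4m_0^{-2}\big)|v_j|^2\Big).
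\]
Finally, $m_0^2\leq J_0^2\sigma_0^{-2}$ and $r_0^2J_0^4m_0^{-4}=\sigma_0^8e^{-2\sigma_0}J_0^2\sigma_0^{-2}$. This proves \eqref{eq:cell}.

\smallskip
\emph{Step 2: moderately small scales.} Choose a maximal family of centres in $\Omega$ whose cells $\cC_{1/3}$ are disjoint. Cells which meet have nearly equal sizes. Hence the corresponding cells $\cC_1$ cover $\Omega$ and, by volume doubling, the cells $\cC_3$ overlap at most $C$ times. Call their union $\Omega^+$. Summing \eqref{eq:cell} and fixing $A$ large, we get $\cE(\Omega)\leq\frac12\cE(\Omega^+)$, that is,
\[
\cE(\Omega)\leq\cE(\Omega^+\setminus\Omega).
\]

Put $s=e^{-\sigma_*}$. On $\Omega^+$ we have $j\leq2q$, $d\leq\frac12$ and $\sigma\leq\sigma_*+1$. Let $(j,x)\in\Omega^+\setminus\Omega$ with $j\geq0$. If $\sigma\leq\sigma_*$, then $\sigma<1$ or $j>J$, and in both cases $\Phi_j\leq J(1)=qe^{-A}$. If $\sigma>\sigma_*$, then $d<s$ and $e^{2\Phi_j}\leq s^{-4q}$. We use \eqref{eq:cacc} with $\rho=\frac12$ in the first case and $\rho=s$ in the second, and obtain
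\[
\cE(\Omega)\leq Cq^3V\big(e^{2J(1)}+s^{-Cq}H(p,2s)^2\big).
\]
On $\{s\leq d\leq\frac18\}$ we have $\sigma\geq2$, so $\Phi_0\geq2J(1)$, and $J/\sigma\geq1$. Adding the contribution of $B_p(s)$, we get
\[
\int_{B_p(1/8)}|u|^2\leq Cq^3V\big(e^{-2J(1)}+s^{-Cq}H(p,2s)^2\big).
\]
By \eqref{eq:L2lower}, the left-hand side is at least $ce^{-4N}V$. Consequently there is an absolute $C_1$ such that, for every $q\geq C_1N$,
\begin{equation}\label{eq:moderate}
H(p,2s)\geq s^{Cq}\qquad\text{for }e^{-q^{1/4}}\leq s\leq e^{-3}.
\end{equation}

\emph{Step 3: all smaller scales.} For $q$ large, $s_0=q^{-4}$ lies in the range of \eqref{eq:moderate}. Lemma \ref{lem:cauchy} and \eqref{eq:L2lower} then give
\begin{equation}\label{eq:s0}
\|u\|_{L^2(B_p(32s_0))}\geq s_0^{C_2q}V^{1/2},
\end{equation}
where $C_2\geq1$ is absolute.

Let $\varrho=de^{-d}$, $t\geq\frac14$ and $\Psi=-t\log\varrho$. On $\{0<d\leq\frac18\}$, \eqref{eq:comp} gives $\Delta\Psi\geq t(1/d-1/3)\geq\frac32$, and $|\nabla\Psi|\geq1/(6\varrho)$. Since $\cQ_0\leq|\Delta f|^2$, Lemma \ref{lem:id} yields
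\begin{equation}\label{eq:simple}
\|\varrho^{-t-1}f\|_{L^2}\leq6\|\varrho^{-t}\Delta f\|_{L^2}
\end{equation}
for smooth $f$ with compact support in that set.

Let $s\leq s_0$. Take $\chi=\chi_{1/16}(1-\chi_s)$, where $\chi_\rho$ is the cutoff given by \ref{A:cut} for $B_p(\rho)$. For an integer $l\geq1$, apply \eqref{eq:simple} to $f=\chi\Delta^ju$ with $t=l-j-\frac34$, successively for $j=0,\dots,l-1$:
\[
\|\varrho^{-l-1/4}\chi u\|_{L^2}\leq6^l\|\varrho^{-1/4}\chi\Delta^lu\|_{L^2}+\sum_{j<l}6^{j+1}\|\varrho^{-(l-j-3/4)}[\Delta,\chi]\Delta^ju\|_{L^2}.
\]
Let $y$ be a point at distance $\frac1{16}$ from $p$. For small $\rho$, the ball $B_p(\rho)$ lies in an annulus of width $3\rho$ centred at $y$, so $|B_p(\rho)|\leq C\rho V$ by Bishop--Gromov. Hence $\int_{B_p(1/8)}\varrho^{-1/2}\leq CV$, and the first term is at most $C^l(2l)!\,V^{1/2}$. The commutators are supported in $\{\frac1{16}\leq d\leq\frac18\}\cup\{s\leq d\leq2s\}$. By \eqref{eq:cacc}, the sum is at most
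\[
C^l(2l)!\,V^{1/2}\big(1+s^{-Cl}H(p,4s)\big).
\]
On the left-hand side, the weight is at least $(32s_0)^{-l}$ on $B_p(32s_0)$. With \eqref{eq:s0}, we obtain
\[
s_0^{C_2q}\leq H(p,2s)+(Cl^2s_0)^l\big(1+s^{-Cl}H(p,4s)\big).
\]
Choose $l=\lceil8C_2q\rceil$. For $q$ large, $Cl^2s_0\leq s_0^{1/4}$, so $(Cl^2s_0)^l\leq s_0^{2C_2q}$. It follows that $H(p,4s)\geq s^{Cq}$ for all $s\leq s_0$.

Now fix $q$ equal to a large absolute multiple of $N$. Together with \eqref{eq:moderate}, we have shown that $H(p,s)\geq s^{CN}$ for all $s\leq\frac1{16}$. The second inequality of Lemma \ref{lem:cauchy} turns this into the stated lower bound on $h$.
\end{proof}

\subsection{Propagation of smallness from measurable sets}\label{sec:meas}

We use the cubes of \ref{A:cubes}. A cube $Q$ of side $\ell$ has a centre $z_Q$ with $B_{z_Q}(\ell/4)\subset Q\subset B_{z_Q}(2\ell)$, and we only consider $\ell\leq8^{-3}$. Define
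\[
H_Q=H(z_Q,82\ell),\qquad N(Q)=\log\frac{H_Q}{h(z_Q,3\ell)}\geq0 .
\]
For $x\in Q$, let $Q_k(x)$ be the cube of side $\ell_k=8^{-k}\ell$ containing $x$. Note that $H_{Q_k(x)}\leq H_Q$ for $k\geq1$.

\begin{lemma}\label{lem:cubes}
There is an absolute $C_3\geq1$ with the following property. Suppose that $0<H_Q<\infty$ and $N(Q)\leq N$, where $N\geq1$. Then, for all $x\in Q$ and $l\geq1$,
\begin{equation}\label{eq:cubes1}
H_{Q_l(x)}\geq e^{-C_3Nl}H_Q,\qquad\sum_{k=1}^lN(Q_k(x))\leq C_3Nl .
\end{equation}
Moreover, there is $y\in Q$ such that, for all $l\geq1$,
\begin{equation}\label{eq:cubes2}
|u(y)|\geq e^{-C_3N}H_Q,\qquad\min_{1\leq k\leq l}N(Q_k(y))\leq C_3(1+N/l).
\end{equation}
\end{lemma}

\begin{proof}
For $x\in Q$ we have $H(x,80\ell)\leq H_Q\leq e^Nh(x,5\ell)$. Proposition \ref{prop:order} therefore gives
\begin{equation}\label{eq:hk}
h(x,\ell_k)\geq e^{-CNk}H_Q,\qquad k\geq1 .
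\end{equation}
Since $H_{Q_k(x)}\geq h(x,\ell_k)$, the first inequality follows.

Next, $H_{Q_k(x)}\leq H(x,\ell_{k-3})$ and $h(z_{Q_k(x)},3\ell_k)\geq h(x,\ell_k)$. By Lemma \ref{lem:cauchy},
\[
N(Q_k(x))\leq C+\frac1\alpha\log\frac{H(x,\ell_{k-3})}{H(x,\ell_{k+1})} .
\]
The sum over $k$ telescopes, and $H(x,\ell_{-2})\leq H_Q$. Thus
\begin{equation}\label{eq:tele}
\sum_{k=1}^lN(Q_k(x))\leq Cl+C\log\frac{H_Q}{h(x,\ell_{l+1})} .
\end{equation}
With \eqref{eq:hk}, this completes the proof of \eqref{eq:cubes1}.

Finally, \eqref{eq:hk} with $x=z_Q$ and $k=1$ provides $y\in Q$ with $|u(y)|\geq e^{-CN}H_Q$. At $x=y$, the right-hand side of \eqref{eq:tele} is at most $Cl+CN$. This gives \eqref{eq:cubes2}.
\end{proof}

\begin{proposition}\label{prop:remez}
There is an absolute $\varepsilon\in(0,1)$ such that, if $0<H_Q<\infty$, $N\geq1$ and $N(Q)\leq N$, then
\[
\frac1{|Q|}\int_Q\Big(\frac{H_Q}{|u|}\Big)^{\varepsilon/N}\leq2 .
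\]
\end{proposition}

\begin{proof}
Call a subcube $Q'$ of $Q$ \emph{moderate} if $N(Q')\leq2C_3N$. Call it \emph{terminal} if
\[
\begin{cases}
N(Q')\leq N/2&\text{in the case }N\geq4C_3,\\
|u|\geq\frac12e^{-8C_3^3}H_{Q'}\text{ on }Q'&\text{in the case }N<4C_3 .
\end{cases}
\]

There is an absolute integer $L$ such that every moderate cube $Q'$ contains a terminal cube between $1$ and $L$ generations below it. To see this, apply \eqref{eq:cubes2} to $Q'$, with $2C_3N$ in place of $N$. If $N\geq4C_3$, the second inequality with $l\geq8C_3^2$ gives the claim. If $N<4C_3$, then $|u(y)|\geq e^{-8C_3^3}H_{Q'}$, and the gradient bound of Lemma \ref{lem:cauchy} shows that $Q'_L(y)$ is terminal for $L$ large. By volume doubling, the terminal cube fills a proportion at least $c$ of $Q'$.

For $x\in Q$, let $S(x)\in[1,\infty]$ be the first $k\geq1$ such that $Q_k(x)$ is terminal. Let $k_1(x)$ be the first $k\geq1$ such that $Q_k(x)$ is moderate, and let $k_{i+1}(x)$ be the first such $k$ with $k\geq k_i(x)+L$. By \eqref{eq:cubes1}, for every $l$ at least half of $Q_1(x),\dots,Q_l(x)$ are moderate. Hence $k_i\leq2Li$. The set $\{S>k_i\}$ is a disjoint union of moderate cubes $Q_{k_i(x)}(x)$, and $S\leq k_i+L\leq k_{i+1}$ on a proportion at least $c$ of each. Therefore
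\[
|\{S>2Li\}|\leq|\{S>k_i\}|\leq(1-c)^{i-1}|Q| .
\]
So the maximal terminal cubes $Q'$ strictly below $Q$ partition $Q$ up to a null set. By \eqref{eq:cubes1}, if $\varepsilon$ is a small enough absolute constant,
\begin{equation}\label{eq:stop}
\sum_{Q'}\frac{|Q'|}{|Q|}\Big(\frac{H_Q}{H_{Q'}}\Big)^{\varepsilon/N}\leq\frac1{|Q|}\int_Qe^{\varepsilon C_3S}\leq\sqrt2 .
\end{equation}

It remains to show that the mean of $(H_{Q'}/|u|)^{\varepsilon/N}$ over each $Q'$ is at most $\sqrt2$. We argue by induction on $\lfloor\log_2N\rfloor$. If $N<4C_3$, the bound holds pointwise once $\varepsilon$ is small. If $N\geq4C_3$, it follows from the proposition for $Q'$ and $N/2$, by the Cauchy--Schwarz inequality. Together with \eqref{eq:stop}, this proves the proposition.
\end{proof}

\subsection{General surface with curvature bounded from below}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{th:surf}]
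Rescale the metric so that $R$ becomes $\max(1,\sqrt\kappa R)$. Then $K\geq-1$, and the new frequency threshold is at most the original value of $R\Lambda$. So it suffices to prove that $C_\omega(\Lambda)\leq(C_R/\delta)^{C_R(1+\Lambda)}$ when $K\geq-1$ and $R\geq1$.

Let $u\in\Ran\Pi_\Lambda$. Then $u$ is smooth, and the function \eqref{eq:F} is $F(t,\cdot)=\cos(t\sqrt{-\Delta})u$. It is entire in $t$, with $\|F(t,\cdot)\|_{L^2(M)}\leq e^{\Lambda|t|}\|u\|_{L^2(M)}$. Let $(p_i)$ be a maximal $R$-separated set. The balls $B_i=B_{p_i}(R)$ cover $M$, and the balls $B_{p_i}(R+3)$ overlap at most $C_R$ times. Put
\[
H_i=\sup_{j\geq0}\ \max_{B_{p_i}(R+2)}|v_j| .
\]
By Cauchy's inequalities, the mean value property in $t$, \ref{A:harm} and volume doubling,
\[
|B_i|H_i^2\leq C_R\int_{|t|\leq3}\int_{B_{p_i}(R+3)}|F|^2 ,
\]
where the outer integral is over a complex disc. Hence $\sum_i|B_i|H_i^2\leq D\|u\|^2_{L^2(M)}$, with $D=C_Re^{6\Lambda}$. Call $i$ \emph{good} if $0<|B_i|H_i^2\leq2D\|u\|^2_{L^2(B_i)}$. The other balls carry at most half of the mass, so
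\begin{equation}\label{eq:good}
\|u\|_{L^2(M)}^2\leq2\sum_{i\text{ good}}\|u\|^2_{L^2(B_i)}.
\end{equation}

Fix a good index $i$. There is a point of $B_i$ at which $|u|\geq(2D)^{-1/2}H_i$. For $x\in B_{p_i}(R+1)$ we have $H(x,1)\leq H_i$. If such an $x$ satisfies $h(x,\frac1{16})\geq e^{-N'}H_i$ with $N'\geq1$, Proposition \ref{prop:order} gives $h(x,8^{-3})\geq e^{-CN'}H_i$. In particular $h(x',\frac1{16})\geq e^{-CN'}H_i$ whenever $d(x,x')\leq\frac1{32}$. Iterating $O(R)$ times along geodesics through $p_i$, we get
\[
h(x,8^{-3})\geq e^{-N}H_i\quad\text{for all }x\in B_{p_i}(R+1),\qquad N=C_R(1+\Lambda).
\]
Thus every cube $Q$ of side $8^{-3}$ which meets $B_i$ satisfies $N(Q)\leq N$ and $e^{-N}H_i\leq H_Q\leq H_i$. Summing Proposition \ref{prop:remez} over these cubes gives
\[
\int_{B_i}\Big(\frac{H_i}{|u|}\Big)^{\varepsilon/N}\leq C_R|B_i| .
\]
By Chebyshev's inequality, $|u|\geq(\delta/2C_R)^{N/\varepsilon}H_i$ on $B_i$, outside a set of measure at most $\delta|B_i|/2$. Since $|\omega\cap B_i|\geq\delta|B_i|$, we obtain
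\[
\int_{\omega\cap B_i}|u|^2\geq\frac\delta2\Big(\frac\delta{2C_R}\Big)^{2N/\varepsilon}|B_i|H_i^2\geq\frac\delta2\Big(\frac\delta{2C_R}\Big)^{2N/\varepsilon}\int_{B_i}|u|^2 .
\]
We sum over good indices, and conclude by \eqref{eq:good} and bounded overlap.
\end{proof}

\section{Thickness does not imply spectral estimates in higher dimension}\label{sec:counter}

In this section, constants may depend on the dimension, but not on the parameters $q$, $\eta$ and $N$.

\subsection{Quasimodes}

\begin{lemma}\label{lem:quasi}
Let $f$ be in the domain of $\Delta$, with $\|f\|_{L^2}=1$ and $f=0$ on $\omega$. Suppose that $\|(\Delta+\lambda^2)f\|_{L^2}\leq\epsilon\leq\frac12$, where $0\leq\lambda\leq\Lambda-1$. Then $C_\omega(\Lambda)\geq1/(2\epsilon)$. If such functions exist along a sequence with $\Lambda^{-2}\log(1/\epsilon)\to\infty$, then \eqref{obs} fails for every $T>0$.
\end{lemma}

\begin{proof}
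Since $\Lambda^2-\lambda^2\geq1$, the spectral theorem gives $\|f-\Pi_\Lambda f\|_{L^2}\leq\epsilon$. Hence $\|\Pi_\Lambda f\|_{L^2(M)}\geq\frac12$ and $\|\Pi_\Lambda f\|_{L^2(\omega)}\leq\epsilon$.

Similarly, $\|e^{t\Delta}f-e^{-t\lambda^2}f\|_{L^2}\leq t\epsilon$. So \eqref{obs} would imply $e^{-T\Lambda^2}\leq\big(T+(C_TT^3)^{1/2}\big)\epsilon$, which fails along the sequence.
\end{proof}

The functions $f$ come from an Agmon estimate. Let $D=\{\rho<1\}$ be a relatively compact open subset of a Riemannian manifold, where $\rho$ is Lipschitz on $D$. Let $U>0$ be a weight such that $H^1_0(D)$ embeds compactly in $L^2(U)=L^2(D,U\,d\vol)$. Assume that, on the collar $\{\frac14\leq\rho<1\}$, the function $\rho$ is smooth and $|\nabla\rho|$, $|\Delta\rho|$, $U$, $U^{-1}$ are bounded by some $C_4$. Let a compact abelian group act on $D$ by isometries preserving $\rho$ and $U$. Let $\mathcal V\subset H^1_0(D)$ be the space of functions which transform by a given character.

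\begin{lemma}\label{lem:agmon}
Suppose that $\|\nabla f\|_{L^2}\geq q\|f\|_{L^2(U)}$ for all $f\in\mathcal V$ vanishing on $\{\rho\leq\frac14\}$. Suppose also that $\|\nabla f_0\|_{L^2}\leq\lambda_0\|f_0\|_{L^2(U)}$ for some nonzero $f_0\in\mathcal V$, with $\lambda_0\leq q/2$. If $q$ is large, there are $\lambda\in[0,\lambda_0]$ and $f\in\mathcal V$, supported in $\{\rho\leq\frac34\}$, such that
\[
\|f\|_{L^2(U)}=1,\qquad\|U^{-1}\Delta f+\lambda^2f\|_{L^2(U)}\leq e^{-cq}.
\]
The constant $c$ and the threshold on $q$ depend only on $C_4$.
\end{lemma}

\begin{proof}
Let $\psi$ minimize $\|\nabla\psi\|_{L^2}$ in $\mathcal V$ under the constraint $\|\psi\|_{L^2(U)}=1$. By symmetry, $-\Delta\psi=\lambda^2U\psi$ weakly, with $\lambda\leq\lambda_0$. Let $\phi=e^{c_1q(\rho-1/4)_+}-1$, with $c_1$ so small that $|\nabla\phi|^2\leq\frac18q^2(\phi^2+1)U$. Testing the equation against $\phi^2\bar\psi$ gives
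\[
q^2\|\phi\psi\|^2_{L^2(U)}\leq\|\nabla(\phi\psi)\|_{L^2}^2=\lambda^2\|\phi\psi\|_{L^2(U)}^2+\int|\nabla\phi|^2|\psi|^2\leq\tfrac38q^2\|\phi\psi\|^2_{L^2(U)}+\tfrac18q^2 .
\]
Thus $\|\phi\psi\|_{L^2(U)}\leq1$ and $\|\nabla(\phi\psi)\|_{L^2}\leq q$. It follows that $\|\psi\|_{H^1(\{\rho>1/2\})}\leq Cqe^{-c_1q/4}$. Multiply $\psi$ by a fixed smooth function of $\rho$, equal to $1$ for $\rho\leq\frac12$ and to $0$ for $\rho\geq\frac34$, and normalize.
\end{proof}

We check thickness with the following consequence of the Bishop--Gromov inequality. Under a Ricci lower bound, $\omega$ is thick as soon as
\begin{equation}\label{eq:crit}
\text{each point of $M\setminus\omega$ is within distance $C$ of a ball of radius $c$ contained in $\omega$.}
\end{equation}

\subsection{Warped products}

\begin{proof}[Proof of Theorem \ref{th:counter}, (i) and (iii)]
Put $k=n-2$. On the cap $\{r\leq3\}\subset\R^{k+1}\times(\R/2\pi\Z)$, consider the metric
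\[
dr^2+a(r)^2g_{\Sp^k}+b(r)^2d\theta^2 .
\]
Its Ricci eigenvalues in the radial, circle and sphere directions are
\[
R_r=-k\frac{a''}a-\frac{b''}b,\qquad R_\theta=-\frac{b''}b-k\frac{a'b'}{ab},\qquad R_S=-\frac{a''}a-\frac{a'b'}{ab}+(k-1)\frac{1-a'^2}{a^2}.
\]
For $0<\eta\leq1$, let $\varrho=(r^2+\eta^2)^{1/2}$ and $x=r^2/\varrho^2\in[0,1)$.

\smallskip
\emph{Step 1: caps with nonnegative Ricci curvature.} In case (i), where $k=1$, take
\[
\ell=\log(10/\varrho),\qquad b=\sqrt\ell,\qquad a=\mu r\sqrt\ell,\qquad\mu=\ell(0)^{-1/2}.
\]
Then
\[
\varrho^2\frac{b''}b=\frac{2x-1}{2\ell}-\frac x{4\ell^2},\qquad\varrho^2\frac{a''}a=\frac{2x-3}{2\ell}-\frac x{4\ell^2},\qquad\varrho^2\frac{a'b'}{ab}=-\frac1{2\ell}+\frac x{4\ell^2}.
\]
Hence the three eigenvalues are positive:
\[
\varrho^2R_r=\frac{2(1-x)}\ell+\frac x{2\ell^2},\qquad\varrho^2R_\theta=\frac{1-x}\ell,\qquad\varrho^2R_S=\frac{2-x}\ell .
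\]

In case (iii), where $k\geq3$, take
\[
\alpha=\tfrac12(\sqrt{k+1}-1),\qquad b=\varrho^{-\alpha},\qquad a=\mu r\varrho^{-1/2},\qquad\mu=\eta^{1/2}.
\]
Then $0<a'\leq1$, and
\[
\varrho^2\frac{b''}b=\alpha\big((\alpha+2)x-1\big),\qquad\varrho^2\frac{a''}a=\frac{5x-6}4,\qquad\varrho^2\frac{a'b'}{ab}=-\alpha\Big(1-\frac x2\Big).
\]
Hence $R_S\geq0$, $\varrho^2R_r\geq k/4-\alpha(\alpha+1)=0$, and $\varrho^2R_\theta\geq\alpha(k/2-1-\alpha)\geq0$.

In both cases $a$ is odd with $a'(0)=1$ and $b$ is even, so the metric is smooth at $r=0$. As $\eta\to0$, we have $b(0)\to\infty$, while $\mu$ takes every small positive value.

\smallskip
\emph{Step 2: gluing.} On $[\frac14,3]$, the functions $\log(a/\mu)$ and $\log b$ are bounded in $C^2$, uniformly in $\eta$. Multiply both by a fixed cutoff which is $1$ for $r\leq1$ and $0$ for $r\geq2$. The new metric is unchanged for $r\leq1$, and equals $dr^2+\mu^2g_{\Sp^k}+d\theta^2$ for $r\geq2$. It satisfies $\Ric\geq-C$, because the only term which is not uniformly bounded on $[1,3]$ is $(k-1)/a^2\geq0$.

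Let $\Sigma$ be the cylinder $\R\times\Sp^1$ with a $\Z$-periodic row of disjoint open discs removed. Give it a periodic metric $g_\Sigma$ for which the boundary circles $\Gamma_i$, $i\in\Z$, have length $2\pi$ and product collars. Choose a smooth function $\varphi$ with bounded gradient and Hessian, equal to $|i|+i_0$ near $\Gamma_i$, where $i_0$ is large. On $\Sigma\times\Sp^k$, the metric $g_\Sigma+e^{-2\varphi}g_{\Sp^k}$ has Ricci curvature bounded from below. Indeed, the fibres contribute $(k-1)e^{2\varphi}\geq0$, and all other terms are bounded.

Along $\Gamma_i\times\Sp^k$, glue the cap with $\mu=e^{-|i|-i_0}$. This gives a complete manifold $M$ with Ricci curvature bounded from below. Let $\omega$ be the complement of the union of the sets $\{r\leq1\}$. Balls of radius $\frac12$ centred on $\{r=2\}$ lie in $\omega$, so \eqref{eq:crit} holds and $\omega$ is thick.

\smallskip
\emph{Step 3: quasimodes.} In each cap, apply Lemma \ref{lem:agmon} with $\rho=r$ and $U=1$, to functions which depend on $\theta$ through the factor $e^{il\theta}$, where $l=\lceil b(0)/\eta\rceil$. On the collar we have $b\leq C$, so the first hypothesis holds with $q=cl$.

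On $\{r\leq\eta\}$, $a$ is comparable to $r$ and $b$ is comparable to $b(0)$. So the function $f_0=(1-r/\eta)_+e^{il\theta}$ satisfies the second hypothesis with $\lambda_0=C/\eta$. For $\eta$ small, $\lambda_0\leq q/2$. With $\Lambda=\lambda_0+1$, Lemma \ref{lem:quasi} applies with
\[
\log(1/\epsilon)\geq c\,b(0)/\eta .
\]
This is at least $c\Lambda\sqrt{\log\Lambda}$ in case (i), and at least $c\Lambda^{1+\alpha}$ in case (iii). Finally, $1+\alpha=\frac12(1+\sqrt{n-1})$, which exceeds $2$ when $n\geq11$.
\end{proof}

\subsection{A Ricci-flat manifold}

\begin{proof}[Proof of Theorem \ref{th:counter}, (ii)]
Taking the product with a flat torus reduces the proof to $n=4$. For every even $N\geq10$, place $N$ points on a small circle in $\R^3$:
\[
c_N+\frac{y_l}N,\qquad c_N=(e^N,0,0),\qquad y_l=\Big(2\cos\frac{2\pi l}N,2\sin\frac{2\pi l}N,0\Big),\qquad1\leq l\leq N .
\]
Let $\mathcal P$ be the set of all these points, and let $V(x)=\sum_{p\in\mathcal P}(2|x-p|)^{-1}$. The series converges off $\mathcal P$, since $\sum Ne^{-N}<\infty$. Let $\pi:M\to\R^3$ be the Ricci-flat Gibbons--Hawking manifold of \ref{A:gh}, with metric $g=V|dx|^2+V^{-1}\vartheta^2$. It is complete, because $\pi$ is proper and $V\geq c/(1+|x|)$.

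Fix $N$ and use the coordinates $y=N(x-c_N)$. Let $\rho$ be the Euclidean distance from $y$ to the circle of radius $2$ through the points $y_l$. On $\{\rho\leq2\}$, we have $V=N^2U$, where
\[
0\leq U-U_N\leq Ce^{-N},\qquad U_N(y)=\frac1{2N}\sum_{l=1}^N\frac1{|y-y_l|} .
\]
There, $g=U|dy|^2+N^{-2}U^{-1}\vartheta^2$. The weight $U_N$ satisfies
\begin{equation}\label{eq:UN}
\frac1{12}\leq U_N\leq\frac1{2\rho}\quad\text{on }\{\rho\leq2\},\qquad U_N\geq c\log N\quad\text{on }\{\rho\leq1/N\}.
\end{equation}
For the last bound, note that if $\rho(y)\leq1/N$, the $l$-th nearest point to $y$ is at distance at most $Cl/N$.

\smallskip
\emph{Thickness.} Let $\omega$ be the complement of the union, over $N$, of the sets $\pi^{-1}\{\rho\leq1\}$. A point of such a set is joined to $\pi^{-1}\{\rho=\frac32\}$ by the horizontal lift of a segment normal to the circle. By \eqref{eq:UN}, this path has length at most $C\int_0^{3/2}\rho^{-1/2}d\rho$. Moreover $|\nabla\rho|_g=U^{-1/2}\leq\sqrt{12}$, so the ball of radius $\frac18$ about its endpoint lies in $\omega$. Thus \eqref{eq:crit} holds.

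\smallskip
\emph{Quasimodes.} Apply Lemma \ref{lem:agmon} to the Euclidean solid torus $D=\{\rho<1\}$, with the weight $U_N$. The embedding is compact because $U_N\in L^2(D)$. Let $\mathcal V$ consist of the functions which change sign under the rotation of angle $2\pi/N$ about the axis of the torus.

In the angular variable $\theta$ about this axis, such functions only have Fourier modes congruent to $N/2$ modulo $N$. Hence $\|\nabla f\|_{L^2}\geq\frac N6\|f\|_{L^2}$ on $\mathcal V$. As $U_N\leq2$ on the collar, the first hypothesis holds with $q=N/9$. By \eqref{eq:UN}, the function $f_0=(1-N\rho)_+\cos(N\theta/2)$ satisfies the second hypothesis with $\lambda_0=CN/\sqrt{\log N}$. For $N$ large, $\lambda_0\leq q/2$, and the lemma provides $f$ and $\lambda$.

For functions pulled back by $\pi$, the squared $L^2$ norm and the Dirichlet energy on $M$ are
\[
\frac{2\pi}N\int|f|^2U\,dy\qquad\text{and}\qquad\frac{2\pi}N\int|\nabla_yf|^2\,dy .
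\]
So $f\circ\pi\in H^1(M)$, and $\Delta_g(f\circ\pi)=(U^{-1}\Delta_yf)\circ\pi$ away from the fixed points of the circle action. These points have zero capacity, so the identity holds weakly on $M$. Now
\[
U^{-1}\Delta_yf+\lambda^2f=\frac{U_N}U\big(U_N^{-1}\Delta_yf+\lambda^2f\big)+\lambda^2\frac{U-U_N}Uf
\]
has norm at most $e^{-cN}$ in $L^2(U)$, for $N$ large. After normalizing $f\circ\pi$, we can apply Lemma \ref{lem:quasi} with $\Lambda=\lambda_0+1$ and
\[
\log(1/\epsilon)\geq cN\geq c'\Lambda\sqrt{\log\Lambda}.\qedhere
\]
\end{proof}

\appendix

\section{Statement of the geometric tools used in the paper}

In items \ref{A:bg} to \ref{A:cubes}, $M$ is a complete surface with $K\geq-1$, and $C$ is absolute.

\begin{enumerate}
\renewcommand{\theenumi}{(A\arabic{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\item\label{A:bg} \emph{Bishop--Gromov inequality.} The function $r\mapsto|B_x(r)|/(\cosh r-1)$ is nonincreasing. This implies volume doubling at bounded scales. The analogous statement holds in every dimension under a Ricci lower bound.

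\item\label{A:cut} \emph{Cutoff functions} \cite[Theorem 6.33]{CC}. For $x\in M$ and $r\leq1$, there is a smooth $\chi:M\to[0,1]$, equal to $1$ on $B_x(r)$ and supported in $B_x(2r)$, with $r|\nabla\chi|+r^2|\Delta\chi|\leq C$.

\item\label{A:harm} \emph{Harmonic functions} \cite{CY,LiS}. If $w$ is harmonic on a ball $B\subset\R\times M$ of centre $P$ and radius $r\leq1$, then
\[
|w(P)|^2+r^2|\nabla w(P)|^2\leq\frac C{|B|}\int_B|w|^2 .
\]

\item\label{A:cubes} \emph{Cubes} \cite[Theorem 2.1, with ratio $1/8$]{KRS}. There are nested countable Borel partitions of $M$, indexed by $k\in\Z$, such that each element $Q$ of the $k$-th partition satisfies $B_{z_Q}(\ell/4)\subset Q\subset B_{z_Q}(2\ell)$ for some point $z_Q$, where $\ell=8^{-k}$. We call $\ell$ the side of $Q$.

\item\label{A:bv} \emph{Chain rule} \cite[Theorem 3.96]{AFP}. If $\nu$ is a bounded vector-valued function of bounded variation and $\Phi$ is $C^1$, then $\Phi(\nu)$ has bounded variation. The absolutely continuous part of its derivative is given by the usual formula. The singular part is bounded by that of $|D\nu|$, times the Lipschitz constant of $\Phi$ on a ball containing the values of $\nu$. In a smooth local orthonormal frame, this gives $|\nabla(\nu^{\otimes l})|\leq C_l|\nabla\nu|$ for a unit vector field $\nu$ of bounded variation.

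\item\label{A:gh} \emph{Gibbons--Hawking metrics} \cite{GH,AKL}. Let $\mathcal P\subset\R^3$ be a nonempty set with $\sum_{p\in\mathcal P}(1+|p|)^{-1}<\infty$, and let $V(x)=\sum_{p\in\mathcal P}(2|x-p|)^{-1}$. There is a smooth connected Ricci-flat four-manifold $M$ with an isometric action of $\R/2\pi\Z$ and a smooth proper quotient map $\pi:M\to\R^3$. The fixed points of the action correspond to the points of $\mathcal P$. Elsewhere the action is free and the metric is $V|dx|^2+V^{-1}\vartheta^2$, where $\vartheta$ is a connection form with $d\vartheta=*dV$.
\end{enumerate}

\end{document}
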